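\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title{Symplectic displacement energy in Tamarkin's category \\ via Euler's method}
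\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asano and Ike which bounds the displacement energy of compact subsets of a cotangent bundle from below by the torsion of a Hom object in Tamarkin's category.
The proof does not use sheaf quantization of Hamiltonian isotopies.
It rests on one explicit functor, attached to a function on the cotangent bundle, which is monotone in the function and moves microsupports by a step of Euler's method.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the quantitative form of Tamarkin's non-displaceability theorem due to Asano--Ike~\cite{AI20}.
The point is that disjointness of compact sets is an open condition, so a sheaf only needs to follow a Hamiltonian flow approximately, and an approximation can be written down by a formula.
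Section~\ref{subsec:introenergy} fixes the symplectic notation, and Section~\ref{subsec:results} states the results.

\subsection{Displacement energy}\label{subsec:introenergy}

Let $M$ be a connected manifold of dimension $n \ge 1$, and fix an open interval $I \supset [0,1]$.
By a \emph{Hamiltonian} we mean a compactly supported smooth function $H=(H_s)_{s \in I} \colon T^*M \times I \to \bR$.
Its flow $\phi^H_s$ starts at $\phi^H_0=\id$ and solves $\dot x=\partial_\xi H_s$, $\dot\xi=-\partial_x H_s$.
Put
\begin{equation}
E_+(H):=\int_0^1 \max H_s \, ds, \qquad
E_-(H):=-\int_0^1 \min H_s \, ds .
\end{equation}
Both integrands are non-negative once the sign is included, because $T^*M$ is not compact.
The sum $\|H\|:=E_+(H)+E_-(H)$ is Hofer's norm~\cite{Hofer90}.
The \emph{displacement energy} of two compact sets $A,B \subset T^*M$ is
\begin{equation}
e(A,B):=\inf\{ \|H\| \mid A \cap \phi^H_1(B)=\emptyset \} \in [0,+\infty].
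\end{equation}

\subsection{Main results}\label{subsec:results}

Let $\bfk$ be a field.
Tamarkin's category $\cD(M)$ consists of complexes of sheaves of $\bfk$-vector spaces on $M \times \bR$, and $\cD_A(M)$ is its full subcategory of objects microsupported over $A \subset T^*M$.
It carries translation functors $T_c$, morphisms $\tau_{c,d}(F) \colon T_cF \to T_dF$ for $c \le d$, and an internal Hom functor $\cHom^\star$.
These are recalled in Section~\ref{sec:Tamarkin}.
With $q_\bR \colon M \times \bR \to \bR$ the projection, Asano and Ike consider
\begin{equation}
e_{\cD(M)}(F,G):=\inf\{ c \ge 0 \mid \tau_{0,c}(R{q_\bR}_*\cHom^\star(F,G))=0 \}.
\end{equation}
We prove their main theorem, with no additional hypothesis.

\begin{theorem}[{\cite[Theorem~4.18]{AI20}}]\label{thm:main}
Let $A,B \subset T^*M$ be compact, $F \in \cD_A(M)$, and $G \in \cD_B(M)$.
Then
\begin{equation}\label{eq:main1}
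e(A,B) \ge e_{\cD(M)}(F,G)
\end{equation}
and
\begin{equation}\label{eq:main2}
e(A,B) \ge \inf\{ c \ge 0 \mid \Hom_{\cD(M)}(F,G) \to \Hom_{\cD(M)}(F,T_cG) \text{ is zero} \}.
\end{equation}
\end{theorem}

Tamarkin's separation theorem treats the case $A \cap B=\emptyset$.
We reduce to that case by the following statement, where interleavings are as in Definition~\ref{def:interleaved}.

\begin{theorem}\label{thm:approx}
Let $B \subset T^*M$ be compact, $G \in \cD_B(M)$, and $H$ a Hamiltonian.
For every neighborhood $O$ of $\phi^H_1(B)$, there are a compact set $B' \subset O$ and an object $G' \in \cD_{B'}(M)$ such that $(G,G')$ is $(E_-(H),E_+(H))$-interleaved.
\end{theorem}

Here is how $G'$ is obtained.
To a function $h$ on $T^*M$ we attach a functor $U_h \colon \cD(M) \to \cD(M)$, modeled on the oscillatory integral
\[
u \longmapsto \iint e^{i(\langle \eta,v \rangle+h(x;\eta))}\, u(\exp_x v)\, dv\, d\eta .
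\]
It has three properties.
\begin{enumerate}
\item $U_0$ is the identity. This is Fourier inversion.
\item An inequality $h \le h'$ gives a morphism $U_h \to U_{h'}$. This is an inclusion of closed sets.
\item For small $h$, the functor $U_h$ moves microsupports by the Hamiltonian vector field of $h$, up to an error of second order. This is Taylor's formula.
\end{enumerate}
We cut $[0,1]$ into $N$ equal intervals and apply $U_h$ once for each, with $h$ the integral of $H_s$ over the interval.
By (i) and (ii) the total cost is $\|H\|$, and by (iii) the microsupport ends within $O(1/N)$ of $\phi^H_1(B)$.

Apart from the definition and formal properties of $\cD(M)$, the proof of Theorem~\ref{thm:main} quotes only the separation theorem and the two microsupport estimates of Proposition~\ref{prp:SS}.
Those two estimates are already used to prove the separation theorem.

Asano and Ike also prove a stability theorem for the functor $\Phi^H_1$ of Guillermou--Kashiwara--Schapira~\cite{GKS}.
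We do not need it, but it follows from the same construction, as we show in the last section.

\begin{theorem}[{cf.\ \cite[Theorem~4.16]{AI20} and \cite{AI23}}]\label{thm:stability}
For every $G \in \cD(M)$ and every Hamiltonian $H$, the pair $(G,\Phi^H_1(G))$ is $(E_-(H),E_+(H))$-interleaved.
In particular, the translation distance of \cite{AI20} satisfies $d_{\cD(M)}(G,\Phi^H_1(G)) \le \|H\|$.
\end{theorem}

\subsection{Related topics}

The proof in \cite{AI20} starts from the existence theorem of \cite{GKS}, which produces a family of sheaves following the flow exactly.
It then uses the microlocal cut-off lemma, after Guillermou--Schapira~\cite{GS14}, to bound the torsion of certain cones over short time intervals, and assembles interleavings from these bounds.
The stability theorem was later refined in \cite{AI22,AI23}; see also Guillermou--Viterbo~\cite{GV24}.
Another route to interleavings goes through continuation morphisms between the kernels of \cite{GKS} for ordered Hamiltonians, as developed by Kuo~\cite{Kuo23} and Kuo--Shende--Zhang~\cite{KSZ23}.
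That route is short once the kernels, the continuation morphisms, and their compatibilities have been constructed.
Our proof of Theorem~\ref{thm:main} needs none of these constructions, and no family of sheaves over a time interval.

Our method is closest to Tamarkin's original treatment of Hamiltonian diffeomorphisms~\cite[Section~3]{Tamarkin}, which factors them into small pieces given by generating functions in charts.
Lemma~\ref{lem:identity} is a fiberwise form of his Fourier inversion.
Subdividing time in this way is Chaperon's method of broken geodesics~\cite{Chaperon84}, carried over to cotangent bundles by Laudenbach--Sikorav~\cite{LS85}.
Comparing generating functions by means of the Hamilton--Jacobi equation is familiar from Viterbo~\cite{Viterbo92}, and phases built from the exponential map are standard for pseudo-differential operators~\cite{Widom80}.
On $\bR^{2n}$, the relation between generating functions and the kernel of \cite{GKS} is discussed by J.~Zhang~\cite{Zhang18}, and Li and B.~Zhang~\cite{LZ26} give an explicit formula for that kernel using Chaperon's functions.
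What we add is to take the Hamiltonian itself as the generating function, globally on $M$, and to give up exactness.
The Hofer norm can then be read off from the formula.

\subsection{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:Tamarkin} collect the known results that we quote.
Section~\ref{sec:main} contains the whole proof of Theorems~\ref{thm:approx} and~\ref{thm:main}.
Section~\ref{sec:stability} is a complement in which we prove Theorem~\ref{thm:stability}.

\section{Preliminaries on microlocal sheaf theory}\label{sec:prelim}

Manifolds are smooth, second countable, and without boundary.
Our notation for sheaves is that of \cite{KS90}.
Thus $\Db(X)$ is the bounded derived category of sheaves of $\bfk$-vector spaces on a manifold $X$, and $\bfk_Z$ is the constant sheaf on a closed subset $Z$, extended by zero.
An inclusion $Z' \subset Z$ of closed subsets gives a \emph{restriction morphism} $\bfk_Z \to \bfk_{Z'}$.
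We write $\pi \colon T^*X \to X$ for the projection and $\omega_X=\ori_X[\dim X]$ for the dualizing complex.

The microsupport $\MS(F)$ of $F \in \Db(X)$ is a closed conic subset of $T^*X$.
It is defined locally on $X$ and is unchanged by shifts, hence by tensoring with $\omega_X$.
We use it through the following estimates.

\begin{proposition}\label{prp:SS}
\
\begin{enumerate}
\item {\rm(\cite[Proposition~5.4.5]{KS90})}
If $f \colon X \to Y$ is a submersion and $G \in \Db(Y)$, then
$\MS(f^{-1}G)=\{ (x;f^*\theta) \mid (f(x);\theta) \in \MS(G) \}$.
\item {\rm(\cite[Corollary~3.4]{Tamarkin}; see also \cite[Theorem~1.16 of the arXiv version]{GS14})}
Let $V$ be a finite-dimensional real vector space, $p \colon X \times V \to X$ the projection, and $F \in \Db(X \times V)$.
For every $\lambda \in \MS(Rp_!F)$ there is a sequence
$(\lambda_j,w_j,\zeta_j) \in \MS(F) \subset T^*X \times V \times V^*$
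with $\lambda_j \to \lambda$ and $\zeta_j \to 0$.
\end{enumerate}
\end{proposition}

In (ii) no properness is assumed, and the points $w_j$ may tend to infinity.

\section{Tamarkin's category and the separation theorem}\label{sec:Tamarkin}

The material of this section is from \cite{Tamarkin,GS14}.

\subsection{Tamarkin's category}

Let $X$ be a manifold, and let $(t;\tau)$ be the coordinates on $T^*\bR$.
The convolution of $F,G \in \Db(X \times \bR)$ is $F \star G:=Rm_!(q_1^{-1}F \otimes q_2^{-1}G)$, where $q_1,q_2,m$ send $(x,t_1,t_2)$ to $(x,t_1)$, $(x,t_2)$, $(x,t_1+t_2)$, respectively.
The functor $(\ast) \star F$ has a right adjoint $\cHom^\star(F,\ast)$.

Tamarkin's category $\cD(X)$ is the quotient of $\Db(X \times \bR)$ by the objects microsupported in $\{\tau \le 0\}$.
The projector $P:=\bfk_{\{t \ge 0\}} \star (\ast)$ identifies it with the full subcategory of those $F$ for which $P(F) \to \bfk_{\{t=0\}} \star F=F$ is an isomorphism, and $P$ is right adjoint to the inclusion of this subcategory.
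We always make this identification.
Every $F \in \cD(X)$ satisfies $\MS(F) \subset \{\tau \ge 0\}$.
Since $R\Gamma_c([0,+\infty);\bfk)=0$, the K\"unneth formula gives
\begin{equation}\label{eq:vanish}
R\Gamma_c(\{x\} \times \bR;F)=0 \qquad (F \in \cD(X),\ x \in X).
\end{equation}
For a compact set $A \subset T^*X$, an object $F \in \cD(X)$ belongs to $\cD_A(X)$ if $(x;\xi) \in A$ whenever $(x,t;\xi,1) \in \MS(F)$.

For a smooth function $f$ on $X$, let $T_f$ be the direct image by $(x,t) \mapsto (x,t+f(x))$.
As $T_f(F_1 \star F_2) \simeq T_fF_1 \star F_2$, we have
\begin{equation}\label{eq:translation}
\bfk_{\{t \ge f\}} \star F \simeq T_fF \qquad (F \in \cD(X)).
\end{equation}
For constants $c \le d$, the restriction morphism $\bfk_{\{t \ge c\}} \to \bfk_{\{t \ge d\}}$ therefore induces a morphism $\tau_{c,d}(F) \colon T_cF \to T_dF$.\footnote{In \cite{AI20} these morphisms are defined with $Rm_*$ in place of $Rm_!$. The natural morphism $Rm_! \to Rm_*$ identifies the two definitions on $\cD(X)$.}
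These morphisms are natural in $F$, compose transitively, and satisfy $T_a\tau_{c,d}(F)=\tau_{c,d}(T_aF)=\tau_{a+c,a+d}(F)$.

For a smooth map $g$, we abbreviate $(g \times \id_\bR)^{-1}$ and $R(g \times \id_\bR)_!$ to $g^{-1}$ and $Rg_!$.
By base change and the projection formula, these two functors commute with convolution by a sheaf pulled back from $\bR$, naturally in that sheaf.
So do $(\ast) \star F$ and $\omega_X \otimes (\ast)$.
Hence all four preserve Tamarkin's categories and commute with $T_c$ and $\tau_{c,d}$.

\subsection{The separation theorem}

For $F \in \cD(M)$, define functors $L_F \colon \cD(\pt) \to \cD(M)$ and $W_F \colon \cD(M) \to \cD(\pt)$ by
\[
L_F(Q):=q_\bR^{-1}Q \star F, \qquad W_F(G):=P(R{q_\bR}_*\cHom^\star(F,G)).
\]
Thus $W_F(G)$ is $R{q_\bR}_*\cHom^\star(F,G)$ regarded as an object of $\cD(\pt)$.
Composing the adjunctions, we get
\begin{equation}\label{eq:adjunction}
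\Hom_{\cD(\pt)}(Q,W_F(G)) \simeq \Hom_{\cD(M)}(L_F(Q),G).
\end{equation}

\begin{theorem}[{\cite[Theorem~3.2, Lemma~3.8]{Tamarkin}, \cite[Theorem~4.28]{GS14}}]\label{thm:separation}
If $A,B \subset T^*M$ are disjoint compact sets, $F \in \cD_A(M)$, and $G \in \cD_B(M)$, then $W_F(G) \simeq 0$.
\end{theorem}

\section{Euler's method for sheaves and displacement energy}\label{sec:main}

We first define $U_h$ and establish properties (i)--(iii) of the introduction.
We then iterate $U_h$ and deduce the energy estimate.

\subsection{Interleavings}

\begin{definition}\label{def:interleaved}
Let $a,b \ge 0$.
A pair $(F,G)$ in $\cD(M)$ is \emph{$(a,b)$-interleaved} if there are morphisms $\alpha \colon F \to T_aG$ and $\beta \colon G \to T_bF$ with
$T_a\beta \circ \alpha=\tau_{0,a+b}(F)$ and $T_b\alpha \circ \beta=\tau_{0,a+b}(G)$.
\end{definition}

This implies the condition of the same name in \cite{AI20}, where the two equations may use different morphisms.
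The distance $d_{\cD(M)}$ is the infimum of $a+b$ under that weaker condition.

\begin{lemma}\label{lem:sum}
If $(F_0,F_1)$ is $(a,b)$-interleaved and $(F_1,F_2)$ is $(a',b')$-interleaved, then $(F_0,F_2)$ is $(a+a',b+b')$-interleaved.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ and $\alpha',\beta'$ be the given morphisms, and take $T_a\alpha' \circ \alpha$ and $T_{b'}\beta \circ \beta'$.
With $c=a'+b'$, the naturality of $\tau$ shows that the first composite is
\[
T_{a+c}\beta \circ \tau_{a,a+c}(F_1) \circ \alpha
=\tau_{a+b,a+b+c}(F_0) \circ T_a\beta \circ \alpha
=\tau_{0,a+b+c}(F_0).
\]
The second is computed symmetrically.
\end{proof}

\subsection{The functor attached to a function}

Fix a complete Riemannian metric on $M$.
Let $\cE:=TM \oplus T^*M$, whose points we write as $z=(x,v,\eta)$, and define $p,r \colon \cE \to M$ by
\[
p(x,v,\eta):=x, \qquad r(x,v,\eta):=\exp_x v .
\]
We also write $r(x,v)$ for $r(x,v,\eta)$.
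The map $r$ is a submersion, being the composite of the projection $\cE \to TM$, the time-one geodesic flow, and the projection $TM \to M$.

\begin{definition}
For a smooth function $h$ on $T^*M$, set $S_h(x,v,\eta):=\langle \eta,v \rangle+h(x;\eta)$, and define $U_h \colon \cD(M) \to \cD(M)$ by
\begin{equation}\label{eq:defU}
U_h(G):=\omega_M \otimes Rp_!\bigl(\bfk_{\{t \ge S_h\}} \star r^{-1}G\bigr).
\end{equation}
\end{definition}

By \eqref{eq:translation}, the sheaf $\cG_h:=\bfk_{\{t \ge S_h\}} \star r^{-1}G$ is the inverse image of $G$ by the submersion
\begin{equation}\label{eq:submersion}
\cE \times \bR \longrightarrow M \times \bR, \qquad (z,t) \longmapsto (r(z),t-S_h(z)).
\end{equation}

\begin{lemma}\label{lem:identity}
For $G \in \cD(M)$, one has $U_0(G) \simeq G$.
\end{lemma}

\begin{proof}
Factor $p$ through the map $p' \colon \cE \to TM$ that forgets $\eta$.
The stalk of $Rp'_!\cG_0$ at $(x,v,t)$ is the compactly supported cohomology of the inverse image of $G|_{\{\exp_x v\} \times \bR}$ by the affine map
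\[
T^*_xM \longrightarrow \bR, \qquad \eta \longmapsto t-\langle \eta,v \rangle .
\]
If $v \neq 0$, this map is surjective, and the stalk vanishes by \eqref{eq:vanish} and the K\"unneth formula.
So $Rp'_!\cG_0$ is supported in $\{v=0\}$.
The restriction of $\cG_0$ to $\{v=0\}=T^*M \times \bR$ is $\pi^{-1}G$, whence
$Rp_!\cG_0 \simeq R\pi_!\pi^{-1}G \simeq \ori_M[-n] \otimes G$.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $a,b \ge 0$ and suppose that $-a \le h \le b$.
Then $(G,U_h(G))$ is $(a,b)$-interleaved for every $G \in \cD(M)$.
\end{lemma}

\begin{proof}
If $f \le f'$ are functions on $T^*M$, then $\{t \ge S_{f'}\} \subset \{t \ge S_f\}$.
The restriction morphisms give morphisms $U_f \to U_{f'}$, which compose transitively.
For a constant $c$, the isomorphism $\bfk_{\{t \ge S_{f+c}\}} \simeq \bfk_{\{t \ge c\}} \star \bfk_{\{t \ge S_f\}}$ is compatible with restriction in both factors.
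Hence $U_{f+c} \simeq T_cU_f$ naturally in $f$, and for $c \ge 0$ the morphism $U_f \to U_{f+c}$ is $\tau_{0,c}$.

Let $\alpha \colon U_0 \to U_{h+a} \simeq T_aU_h$ and $\beta \colon U_h \to U_b \simeq T_bU_0$ be the morphisms given by $0 \le h+a$ and $h \le b$.
Then $T_a\beta \circ \alpha$ and $T_b\alpha \circ \beta$ are the composites
\[
U_0 \to U_{h+a} \to U_{a+b}, \qquad U_h \to U_b \to U_{h+a+b},
\]
and both are $\tau_{0,a+b}$.
Evaluate at $G$ and use Lemma~\ref{lem:identity}.
\end{proof}

Next we locate the microsupport of $U_h(G)$.
We say that $h$ \emph{carries} $(y;\theta) \in T^*M$ to $(x;\xi) \in T^*M$ if there is a point $z=(x,v,\eta) \in \cE$ with $r(z)=y$ at which
\begin{equation}\label{eq:intrinsic}
r^*\theta-dS_h=p^*\xi .
\end{equation}
A chart around $x$ trivializes $\cE$.
In it, the $d\eta$, $dv$, and $dx$ components of \eqref{eq:intrinsic} read
\begin{equation}\label{eq:critical}
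v=-\partial_\eta h(x;\eta), \qquad
\eta=\theta\, \partial_v r(x,v), \qquad
\xi=\theta\, \partial_x r(x,v)-\partial_x h(x;\eta).
\end{equation}

\begin{lemma}\label{lem:SS}
Let $h$ have compact support, let $B \subset T^*M$ be compact, and let $G \in \cD_B(M)$.
If $(x,t;\xi,1) \in \MS(U_h(G))$, then $h$ carries some point of $B$ to $(x;\xi)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prp:SS}(i) to \eqref{eq:submersion}.
It shows that every covector in $\MS(\cG_h)$ with $\tau>0$ has the form $\tau(r^*\theta-dS_h+dt)$, with $(r(z);\theta) \in B$.
Now apply Proposition~\ref{prp:SS}(ii) over a chart around $x$, and divide the resulting covectors by their components $\tau_j \to 1$.
We obtain points $z_j=(x_j,v_j,\eta_j)$ and $(r(z_j);\theta_j) \in B$ such that $x_j \to x$ and
\begin{equation}\label{eq:sequence}
v_j+\partial_\eta h \to 0, \qquad
\theta_j\, \partial_v r-\eta_j \to 0, \qquad
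\theta_j\, \partial_x r-\partial_x h \to \xi,
\end{equation}
the derivatives being taken at $z_j$.
By the first relation, $(v_j)$ is bounded.
As $B$ is compact, we may pass to a subsequence along which $v_j$ and $(r(z_j);\theta_j)$ converge.
Then $\eta_j$ converges by the second relation, and the limit satisfies \eqref{eq:critical}.
\end{proof}

\subsection{Euler's method}

When $M=\bR^n$ is flat, \eqref{eq:critical} says that $x=y+\partial_\xi h(x;\theta)$ and $\xi=\theta-\partial_x h(x;\theta)$.
This is one step of the symplectic Euler scheme.
On a general manifold it remains true to second order, which is all we need.

Fix a Hamiltonian $H$, write $\phi_s=\phi^H_s$, and choose a compact set $Z \subset T^*M$ containing the supports of all $H_s$.
Let $\dist$ be the distance of a complete Riemannian metric on $T^*M$.
For a positive integer $N$, put
\[
\delta:=1/N, \qquad s_k:=k\delta, \qquad h_k:=\int_{s_k}^{s_{k+1}} H_s\, ds \quad (0 \le k<N).
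\]

\begin{lemma}\label{lem:euler}
There is a constant $C$ such that, for all large $N$ and all $0 \le k<N$, if $h_k$ carries $(y;\theta)$ to $(x;\xi)$, then
\[
\dist\bigl(\phi_{s_{k+1}}^{-1}(x;\xi),\ \phi_{s_k}^{-1}(y;\theta)\bigr) \le C\delta^2 .
\]
\end{lemma}

\begin{proof}
Let $(x,v,\eta)$ be as in \eqref{eq:critical}.
If $(x;\eta) \notin Z$, then $v=0$ and $(y;\theta)=(x;\eta)=(x;\xi)$.
Every $\phi_s$ fixes this point, so the distance is zero.

Suppose that $(x;\eta) \in Z$.
Cover $\pi(Z)$, once and for all, by finitely many compact sets each lying in a chart, and compute in the chart of one that contains $x$.
By compactness, the bounds below are uniform in $N$, $k$, and $(x;\eta)$.
The first and second derivatives of $h_k$ are $O(\delta)$.
So $v=O(\delta)$, and $y$ lies in the same chart for large $N$.
Since $r(x,0)=x$ and $\partial_v r(x,0)=\id$ for all $x$, Taylor's formula gives
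\[
y=x+v+O(\delta^2), \qquad \partial_v r(x,v)=\id+O(\delta), \qquad \partial_x r(x,v)=\id+O(\delta^2).
\]
Substituting in \eqref{eq:critical}, we find first that $(y;\theta)=(x;\eta)+O(\delta)$, and then that
\[
x=y+\partial_\xi h_k(y;\theta)+O(\delta^2), \qquad
\xi=\theta-\partial_x h_k(y;\theta)+O(\delta^2).
\]
Integrating Hamilton's equations over $[s_k,s_{k+1}]$ gives the same expansions for the point $\phi_{s_{k+1}}\phi_{s_k}^{-1}(y;\theta)$.
This point is therefore within $O(\delta^2)$ of $(x;\xi)$.
Finally, the maps $\phi_s^{-1}$ for $0 \le s \le 1$ are the identity outside $Z$, so they have a common Lipschitz constant.
Applying $\phi_{s_{k+1}}^{-1}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $B_\varepsilon$ be the closed $\varepsilon$-neighborhood of $B$, which is compact.
Take $N$ so large that Lemma~\ref{lem:euler} applies and $B':=\phi_1(B_{C/N})$ is contained in $O$.
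Define
\[
G_0:=G, \qquad G_{k+1}:=U_{h_k}(G_k), \qquad G':=G_N .
\]
By Lemmas~\ref{lem:SS} and~\ref{lem:euler} and induction on $k$, the object $G_k$ belongs to $\cD_{\phi_{s_k}(B_{kC\delta^2})}(M)$.
In particular $G' \in \cD_{B'}(M)$.

On the other hand, $-a_k \le h_k \le b_k$ with
\begin{equation}\label{eq:akbk}
a_k:=-\int_{s_k}^{s_{k+1}} \min H_s\, ds, \qquad b_k:=\int_{s_k}^{s_{k+1}} \max H_s\, ds .
\end{equation}
So $(G_k,G_{k+1})$ is $(a_k,b_k)$-interleaved by Lemma~\ref{lem:monotone}.
Since $\sum_k a_k=E_-(H)$ and $\sum_k b_k=E_+(H)$, Lemma~\ref{lem:sum} finishes the proof.
\end{proof}

\subsection{Displacement energy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a Hamiltonian with $A \cap \phi^H_1(B)=\emptyset$, and put $c:=\|H\|$.
Apply Theorem~\ref{thm:approx} with $O=T^*M \setminus A$.
It shows that $\tau_{0,c}(G)$ factors through the object $G'':=T_{E_-(H)}G'$ of $\cD_{B'}(M)$, where $B'$ is compact and disjoint from $A$.
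By Theorem~\ref{thm:separation}, $W_F(G'') \simeq 0$.
By \eqref{eq:adjunction}, every morphism $L_F(Q) \to G''$ is then zero, and so
\begin{equation}\label{eq:killed}
\tau_{0,c}(G) \circ u=0 \quad \text{for all } Q \in \cD(\pt) \text{ and } u \colon L_F(Q) \to G .
\end{equation}
For $Q=\bfk_{[0,+\infty)}$ we have $L_F(Q) \simeq F$.
Thus $\Hom_{\cD(M)}(F,G) \to \Hom_{\cD(M)}(F,T_cG)$ is zero.

Now take $Q=W_F(G)$, and let $u$ correspond to $\id_Q$ under \eqref{eq:adjunction}.
By the naturality of $\tau$, \eqref{eq:killed} says that $T_cu \circ \tau_{0,c}(L_F(Q))=0$.
Translating by $-c$ and using that $L_F$ commutes with $\tau$, we get $u \circ L_F(\tau_{-c,0}(Q))=0$.
This is the morphism that corresponds to $\tau_{-c,0}(Q) \colon T_{-c}Q \to W_F(G)$ under \eqref{eq:adjunction}.
Hence $\tau_{-c,0}(Q)=0$, that is, $\tau_{0,c}(W_F(G))=0$.

We have shown that the right-hand sides of \eqref{eq:main1} and \eqref{eq:main2} are at most $\|H\|$.
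Taking the infimum over $H$ proves the theorem.
\end{proof}

\section{Complement on sheaf quantization of Hamiltonian isotopies}\label{sec:stability}

Nothing in this section is used above.
We show that, over a short time interval, the functor of \cite{GKS} is given by $U_h$ for a suitable $h$.
Theorem~\ref{thm:stability} then follows from Lemma~\ref{lem:monotone}.

Let $H$ and $Z$ be as before.
Put $\widehat H_s(x,t;\xi,\tau):=\tau H_s(x;\xi/\tau)$ for $\tau \neq 0$, and $\widehat H_s:=0$ for $\tau=0$.
Let $J \subset I$ be an open interval, with coordinates $(s;\sigma)$ on $T^*J$.
We call an object of $\Db(M \times \bR \times J)$ an \emph{$H$-family} if its microsupport lies in $\{\sigma=-\widehat H_s\}$.

\begin{theorem}[{\cite[Theorem~3.7 and Proposition~3.12]{GKS}}]\label{thm:GKS}
Let $K$ be the sheaf quantization of $\phi^H$.
For $G \in \Db(M \times \bR)$, the composition $K \circ G$ is an $H$-family over $I$ whose restriction at $s=0$ is $G$.
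Two $H$-families over $J$ are isomorphic as soon as their restrictions at one point of $J$ are isomorphic.
\end{theorem}

By definition, $\Phi^H_s(G)$ is the restriction of $K \circ G$ at $s$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
(a) We first choose $h$.
Replace $dh(x;\eta)$ in \eqref{eq:intrinsic} by an arbitrary small covector $w$ on $T^*M$ at $(x;\eta)$.
Since $\partial_v r$ is invertible for small $v$, the equations \eqref{eq:critical} determine $v$, $\theta$, and $\xi$ in turn.
Put $\Xi(w):=(x;\xi)$.
This defines a smooth map $\Xi$ from a neighborhood of the zero-section of $T^*(T^*M)$ to $T^*M$, equal to the identity on the zero-section.
For $s_0 \in [0,1]$, consider the Hamilton--Jacobi problem
\begin{equation}\label{eq:HJ}
\partial_s h_s=H_s(\Xi(dh_s)), \qquad h_{s_0}=0 .
\end{equation}
The functions $H_s \circ \Xi$ vanish near the part of the zero-section over $T^*M \setminus Z$, so the characteristics starting there are constant.
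As $Z$ is compact, the method of characteristics gives a smooth solution $h_s$, supported in $Z$, for $s \in J:=(s_0-\delta_0,s_0+\delta_0)$.
Here $\delta_0>0$ can be taken independent of $s_0$.
By \eqref{eq:HJ},
\begin{equation}\label{eq:hbound}
\min H_s \le \partial_s h_s \le \max H_s .
\end{equation}

\medskip
\noindent (b) Let $G_* \in \cD(M)$.
With $s$ as an extra variable, formula \eqref{eq:defU} defines an object $\cG \in \Db(M \times \bR \times J)$ whose restriction at $s$ is $U_{h_s}(G_*)$, by base change.
We claim that $\cG$ is an $H$-family.

Before $Rp_!$ is applied, the microsupport lies in $\{\tau \ge 0,\ \sigma=-\tau\, \partial_s h_s(x;\eta)\}$, by Proposition~\ref{prp:SS}(i).
The function $\partial_s h_s$ is bounded.
So Proposition~\ref{prp:SS}(ii) shows that on $\MS(\cG)$ we have $\tau \ge 0$, and $\sigma=0$ wherever $\tau=0$.

It remains to consider a point $(x,t,s;\xi,1,\sigma) \in \MS(\cG)$.
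As in Lemma~\ref{lem:SS}, we obtain $z_j$, $\theta_j$, and times $s'_j \to s$ such that $x_j \to x$, the relations \eqref{eq:sequence} hold with $h=h_{s'_j}$, and $-\partial_s h_{s'_j}(x_j;\eta_j) \to \sigma$.
Again $(v_j)$ is bounded.
Suppose that $\eta_j \to \infty$ along a subsequence.
Then $(x_j;\eta_j) \notin Z$ for large $j$, and \eqref{eq:sequence} gives successively $v_j \to 0$, $\theta_j \to \xi$, and $\eta_j \to \xi$, a contradiction.
We may therefore assume that $z_j$ converges to a point $(x,v,\eta)$.
There $v=-\partial_\eta h_s(x;\eta)$, so $\partial_v r$ is invertible, and $\theta_j$ converges as well.
The limit satisfies \eqref{eq:critical}, which means that $(x;\xi)=\Xi(dh_s(x;\eta))$.
Hence $\sigma=-\partial_s h_s(x;\eta)=-H_s(x;\xi)$ by \eqref{eq:HJ}, and the claim follows.

\medskip
\noindent (c) Take $N>1/\delta_0$ and $s_k=k/N$.
Suppose that $\Phi^H_{s_k}(G) \in \cD(M)$, as is the case for $k=0$.
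Apply (a) with initial time $s_k$, and (b) with $G_*=\Phi^H_{s_k}(G)$.
By Lemma~\ref{lem:identity}, the $H$-families $\cG$ and $K \circ G$ have isomorphic restrictions at $s_k$.
Theorem~\ref{thm:GKS} then gives
\[
\Phi^H_{s_{k+1}}(G) \simeq U_{h_{s_{k+1}}}\bigl(\Phi^H_{s_k}(G)\bigr) \in \cD(M).
\]
Integrating \eqref{eq:hbound} yields $-a_k \le h_{s_{k+1}} \le b_k$, with $a_k,b_k$ as in \eqref{eq:akbk}.
The theorem follows from Lemmas~\ref{lem:monotone} and~\ref{lem:sum}.
\end{proof}

\begin{thebibliography}{GKS12}

\bibitem[AI20]{AI20}
T.~Asano and Y.~Ike, \emph{Persistence-like distance on Tamarkin's category and symplectic displacement energy}, J. Symplectic Geom. \textbf{18} (2020), no.~3, 613--649; \texttt{arXiv:1712.06847}.

\bibitem[AI22]{AI22}
T.~Asano and Y.~Ike, \emph{Completeness of derived interleaving distances and sheaf quantization of non-smooth objects}, \texttt{arXiv:2201.02598} (2022).

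\bibitem[AI23]{AI23}
T.~Asano and Y.~Ike, \emph{A note on Hamiltonian stability for sheaves}, \texttt{arXiv:2301.10598} (2023).

\bibitem[Cha84]{Chaperon84}
M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 293--296.

\bibitem[GKS12]{GKS}
S.~Guillermou, M.~Kashiwara, and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012), no.~2, 201--245.

\bibitem[GS14]{GS14}
S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in: Homological Mirror Symmetry and Tropical Geometry, Lect. Notes Unione Mat. Ital. \textbf{15}, Springer (2014), 43--85; \texttt{arXiv:1106.1576}.

\bibitem[GV24]{GV24}
S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. \textbf{34} (2024).

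\bibitem[Hof90]{Hofer90}
H.~Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 25--38.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, Sheaves on Manifolds, Grundlehren Math. Wiss. \textbf{292}, Springer (1990).

\bibitem[KSZ23]{KSZ23}
C.~Kuo, V.~Shende, and B.~Zhang, \emph{On the Hochschild cohomology of Tamarkin categories}, \texttt{arXiv:2312.11447} (2023).

\bibitem[Kuo23]{Kuo23}
C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. \textbf{415} (2023); \texttt{arXiv:2102.06791}.

\bibitem[LS85]{LS85}
F.~Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[LZ26]{LZ26}
W.~Li and B.~Zhang, \emph{Capacities from the Chiu--Tamarkin complex II: Product formula and toric domains}, \texttt{arXiv:2611.21220} (2026).

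\bibitem[Tam18]{Tamarkin}
D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, in: Algebraic and Analytic Microlocal Analysis, Springer Proc. Math. Stat. \textbf{269}, Springer (2018), 99--223; \texttt{arXiv:0809.1584}.

\bibitem[Vit92]{Viterbo92}
C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem[Wid80]{Widom80}
H.~Widom, \emph{A complete symbolic calculus for pseudodifferential operators}, Bull. Sci. Math. (2) \textbf{104} (1980), 19--63.

\bibitem[Zha18]{Zhang18}
J.~Zhang, \emph{Quantitative Tamarkin category}, \texttt{arXiv:1807.09878} (2018).

\end{thebibliography}
\end{document}
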